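\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}[1][Proof]
  {\par\medskip\noindent{\em #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\Remark}{\par\medskip\noindent{\em Remark.} }

\title{Regularized heat traces and Duhamel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hitrik and Polterovich: an expansion
of the Schr\"odinger heat kernel on the diagonal, and the asymptotics, with
explicit coefficients, of the regularized heat trace for long range
potentials. Each remainder is estimated by one application of Duhamel's
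formula, and the coefficients are read off from the free heat equation.
\end{abstract}

\section{Introduction and main results}

This note gives an elementary proof of the main results of Hitrik and
Polterovich~\cite{HP1} on the heat semigroup of $H=H_0+V$, $H_0=-\Delta$, in
$\R^n$, $n\ge1$. Throughout, the potential $V$ is smooth, real and bounded.

The proof in~\cite{HP1} draws on several sources. The existence of a local
heat expansion comes from the Feynman--Kac formula. Its coefficients are
identified through the work of Polterovich~\cite{P1},~\cite{P2}, which rests
on the resolvent expansion of Agmon and Kannai~\cite{AK} and on a multi-index
combinatorial identity. The trace class property is taken from Melin's
pseudo-differential analysis~\cite{M}, and a Brownian bridge estimate
justifies integrating the local expansion over $\R^n$.

Two simplifications are known. In the sequel~\cite{HP2}, which is the closest
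earlier work, Hitrik and Polterovich replace the multiple commutators
of~\cite{AK},~\cite{M} by a direct expansion of the resolvent.
Weingart~\cite{W} derives Polterovich's formula for the heat invariants from
the off-diagonal heat expansion and an $\mathfrak{sl}_2$ identity.

The proof below uses no resolvents, pseudo-differential operators or
probability, and it does not assume that a heat expansion exists. It rests on
two observations. First, the sum subtracted from $e^{-tH}$ in~\cite{HP1}
solves the heat equation up to one explicit term. If the sum is long enough,
this term stays bounded as $t\to0$ in the norm to be estimated, so Duhamel's
formula needs only the boundedness of $e^{-tH}$ and no smoothing estimate.
Second, the powers of $H_0$ in that sum act on $e^{-tH_0}$ as time
derivatives. This reduces all the combinatorics to differentiating a power
of~$t$.

To state the results, put
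\begin{equation}\label{X}
X_m=\sum_{l=0}^m(-1)^l\binom ml H^lH_0^{m-l},\qquad m\ge0,
\end{equation}
\begin{equation}\label{EP}
E_m(t)=\frac{t^m}{m!}X_me^{-tH_0},\qquad P_M(t)=\sum_{m=0}^ME_m(t).
\end{equation}
The kernels of the operators (\ref{EP}) are written $E_m(t;x,y)$ and
$P_M(t;x,y)$. The next two statements are Theorems 1.1 and 1.2 of~\cite{HP1}.
In the first, no bounds are imposed on the derivatives of $V$.

\begin{theo}\label{T1}
Let $L\ge1$ be an integer. Then, uniformly for $x$ in compact sets,
\begin{equation}\label{kernel}
e^{-tH}(x,x)=P_L(t;x,x)+\OO\bigl(t^{(L+2)/2-n/2}\bigr),\qquad t\to0^+.
\end{equation}
For odd $L$ the error improves to $\OO(t^{(L+3)/2-n/2})$.
\end{theo}

Let $S^{-\rho}$ be the space of smooth functions $p$ with
$|\partial^\nu p(x)|\le C_\nu(1+|x|)^{-\rho-|\nu|}$ for all $\nu$. For
integers $j\ge1$ and $r\ge0$ define
\begin{equation}\label{ajr}
a_{j,r}(x)=(-1)^j\sum_{k=0}^{r}\binom{r+\frac n2}{k+\frac n2}
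\frac{H_y^{k+j}\bigl(|x-y|^{2k}\bigr)\big|_{y=x}}{4^k\,k!\,(k+j)!},
\qquad a_j(x)=a_{j,j-1}(x),
\end{equation}
where $\binom ab=\Gamma(a+1)/\bigl(\Gamma(b+1)\Gamma(a-b+1)\bigr)$.

\begin{theo}\label{T2}
Let $V\in S^{-\eps}$ with $0<\eps\le1$, and let $N$ be the integer part of
$n/\eps$. Then $e^{-tH}-P_N(t)$ belongs to the trace class for every $t>0$,
and
\begin{equation}\label{trace}
\Tr\bigl(e^{-tH}-P_N(t)\bigr)\sim(4\pi t)^{-n/2}\sum_{j=1}^\infty
t^j\int\alpha_j(x)\,dx,\qquad t\to0^+.
\end{equation}
The functions $\alpha_j$ are smooth and integrable, and they are given by
\begin{equation}\label{alpha}
\alpha_j(x)=
\begin{cases}
0,& j<(N+2)/2,\\
a_j(x)-a_{j,N-j}(x),& (N+2)/2\le j\le N,\\
a_j(x),& j\ge N+1.
\end{cases}
\end{equation}
\end{theo}

\Remark The analytic tools used here are not new. The operators $X_m$, with
their recursion, order and decay, come from~\cite{P1},~\cite{HP1}. Correcting
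an approximate heat kernel by Duhamel's formula is the classical parametrix
method, cf.~\cite{MP}. The resulting identity (\ref{taylor}) is a form of
Kantorovitz's non-commutative Taylor formula~\cite{K}. Its kinship with
Theorem~\ref{T1} is pointed out in~\cite[Section 5]{HP1}, where it is applied
to individual smooth vectors and is not used to prove either theorem. The idea
of treating these expansions directly belongs to~\cite{HP2}. The full text of
that paper was not at hand, so the comparison with it concerns the method
only, and no priority over it is claimed for individual estimates.

\medskip
Section 2 contains the basic identity and the proof of Theorem~\ref{T1}. The
coefficients are computed in Section 3. Theorem~\ref{T2} is proved in
Section~4, using a standard lemma on the free heat semigroup whose proof is
included in Section 5.

\section{Expansion of the heat kernel}

By (\ref{X}) and Pascal's rule,
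\begin{equation}\label{rec}
X_0=I,\qquad X_{m+1}=X_mH_0-HX_m=[\Delta,X_m]-VX_m.
\end{equation}
Thus $X_1=-V$, and a term $p\,\partial^\nu$ of $X_m$ contributes
\begin{equation}\label{step}
(\Delta p-Vp)\,\partial^\nu+2\nabla p\cdot\nabla\partial^\nu
\end{equation}
to $X_{m+1}$. By induction,
$X_m=\sum_{|\nu|\le m-1}p_{m,\nu}(x)\partial^\nu$ for $m\ge1$, with smooth
coefficients.

The kernel of $e^{-tH_0}$ is $g_t(x-y)$, where
$g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Hence, for $m\ge1$,
\begin{equation}\label{Em}
E_m(t;x,y)=\frac1{m!}\sum_{|\nu|\le m-1}t^{m-(n+|\nu|)/2}\,p_{m,\nu}(x)\,
(\partial^\nu g_1)\Bigl(\frac{x-y}{\sqrt t}\Bigr).
\end{equation}
Every exponent of $t$ here is at least $(m+1-n)/2$. Since $g_1$ is even, only
even $|\nu|$ contribute on the diagonal. Writing $j=m-|\nu|/2$, we get
\begin{equation}\label{diag}
E_m(t;x,x)=(4\pi t)^{-n/2}\sum_{j\ge1}c_{m,j}(x)\,t^j,\qquad
c_{m,j}=0\ \text{ unless }\ j\le m\le2j-1.
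\end{equation}
Each $c_{m,j}$ is a linear combination of the $p_{m,\nu}$ with constant
coefficients.

Next, (\ref{rec}) gives
$(\partial_t+H)X_me^{-tH_0}=-X_{m+1}e^{-tH_0}$ on $C_0^\infty(\R^n)$.
Therefore $(\partial_t+H)E_m=\frac mtE_m-\frac{m+1}tE_{m+1}$ for $m\ge0$, and
the sum over $m$ telescopes:
\begin{equation}\label{key}
(\partial_t+H)P_M(t)=-\frac{M+1}{t}\,E_{M+1}(t),\qquad P_M(0)=I.
\end{equation}
This identity will be combined with Duhamel's formula
\begin{equation}\label{duh}
u(t)-e^{-tH}u(0)=\int_0^te^{-(t-s)H}(\partial_s+H)u(s)\,ds.
\end{equation}
The formula holds whenever $u$ is $C^1$ on $[0,t]$ with values in the Sobolev
space $W^{2,2}(\R^n)=D(H)$, as one sees by differentiating
$e^{-(t-s)H}u(s)$. For $f\in C_0^\infty(\R^n)$, the function
$s\mapsto e^{-sH_0}f$ is smooth on $[0,\infty)$ with values in every Sobolev
space $W^{k,2}$. So (\ref{duh}) applies to $u(s)=\chi P_M(s)f$ with
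$\chi\in C_0^\infty(\R^n)$. It also applies with $\chi=1$ if all derivatives
of $V$ are bounded.

For Theorem~\ref{T1} we need two standard facts about bounded potentials,
see~\cite{S1}. The kernel $e^{-tH}(x,y)$ is continuous in $(x,y)$ for $t>0$,
which is what gives (\ref{kernel}) a meaning, and
\begin{equation}\label{max}
\|e^{-tH}\varphi\|_{L^\infty}\le e^{t\sup|V|}\,\|\varphi\|_{L^\infty},
\qquad\varphi\in L^2\cap L^\infty.
\end{equation}
The bound (\ref{max}) is immediate from the Trotter product formula, since
$e^{-tH_0}$ is a contraction on $L^\infty$.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix an open ball $\Omega$ and a function $\chi\in C_0^\infty(\R^n)$ equal to
$1$ near $\overline\Omega$. Let $M=L+n$. By (\ref{key}),
\[
Q(s):=(\partial_s+H)\,\chi P_M(s)
=-\frac{M+1}{s}\,\chi E_{M+1}(s)+[H_0,\chi]P_M(s).
\]
The kernel of this operator satisfies
\[
|Q(s;x,y)|\le Cs^{(M-n)/2},\qquad x\in\R^n,\quad y\in\Omega,\quad 0<s\le1.
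\]
For the first term this follows from (\ref{Em}). The kernel of the second is a
finite sum of terms $s^mb(x)(\partial^\nu g_s)(x-y)$, with $b\in C_0^\infty$
supported at a positive distance from $\Omega$, so it is $\OO(e^{-c/s})$ for
some $c>0$.

Let $0\le f\in C_0^\infty(\Omega)$ have integral $1$, so that
$\|Q(s)f\|_{L^\infty}\le Cs^{(M-n)/2}$. Apply (\ref{duh}) to
$u(s)=\chi P_M(s)f$, for which $u(0)=f$, and take the scalar product with $f$.
By (\ref{max}), for $0<t\le1$,
\[
\Bigl|\iint\bigl(P_M(t;x,y)-e^{-tH}(x,y)\bigr)f(x)f(y)\,dx\,dy\Bigr|
\le C'\int_0^ts^{(M-n)/2}\,ds,
\]
with $C'$ independent of $f$. Shrinking the support of $f$ to a point, we
obtain, uniformly in $x\in\Omega$,
\[
e^{-tH}(x,x)=P_L(t;x,x)+\sum_{m=L+1}^{M}E_m(t;x,x)
+\OO\bigl(t^{(M+2)/2-n/2}\bigr).
\]
The last term is $\OO(t^{(L+3)/2-n/2})$ because $M\ge L+1$. By (\ref{diag}),
the sum contains only powers $t^{j-n/2}$ with $j$ an integer and
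$j\ge(L+2)/2$. For odd $L$ this forces $j\ge(L+3)/2$.
\end{proof}

\section{Formulas for the coefficients}

One computation yields all the expressions that occur in (\ref{alpha}).

\begin{prop}\label{coef}
For $1\le j\le M$ we have $\sum_{m=j}^Mc_{m,j}=a_{j,M-j}$. In particular,
taking $M=2j-1$,
\begin{equation}\label{aj}
\sum_{m\ge1}c_{m,j}=a_j.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{diag}), the sum $\sum_{m=j}^Mc_{m,j}(x)$ is the coefficient of $t^j$
in $(4\pi t)^{n/2}P_M(t;x,x)$. Insert (\ref{X}) into (\ref{EP}), put $q=m-l$,
and use the heat equation in the form $H_0^qg_t=(-\partial_t)^qg_t$. This
gives
\[
P_M(t;x,x)=\sum_{l=0}^M\frac{(-t)^l}{l!}\sum_{q=0}^{M-l}\frac{t^q}{q!}
(-\partial_t)^q\Bigl(H_y^l\,g_t(y-x)\big|_{y=x}\Bigr).
\]
Set $h_{l,k}=H_y^l\bigl(|x-y|^{2k}\bigr)\big|_{y=x}$. It vanishes for $k>l$,
because $H^l$ has order $2l$. Expanding the exponential in $g_t$, we find
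\[
H_y^l\,g_t(y-x)\big|_{y=x}
=(4\pi)^{-n/2}\sum_{k=0}^l\frac{(-1)^kh_{l,k}}{4^k\,k!}\;t^{-k-n/2}.
\]
For $a>0$, differentiation and Pascal's rule give
\[
\sum_{q=0}^r\frac{t^q}{q!}(-\partial_t)^q\,t^{-a}
=t^{-a}\sum_{q=0}^r\binom{a+q-1}{q}=\binom{a+r}{a}\,t^{-a}.
\]
We use this with $a=k+n/2$ and $r=M-l$ to get
\[
(4\pi t)^{n/2}P_M(t;x,x)=\sum_{0\le k\le l\le M}(-t)^{l-k}
\binom{M-l+k+\frac n2}{k+\frac n2}\frac{h_{l,k}}{4^k\,k!\,l!}.
\]
The terms with $l=k+j$ add up to $a_{j,M-j}(x)\,t^j$.
\end{proof}

\Remark Theorem~\ref{T1}, (\ref{diag}) and (\ref{aj}) show that
$(4\pi t)^{n/2}e^{-tH}(x,x)\sim1+\sum_{j\ge1}a_j(x)t^j$. So the local heat
expansion, and Polterovich's formula for its coefficients in the form
of~\cite[Theorem 3.1]{HP1}, are consequences of the argument. The binomial sum
above is also the last step in~\cite[Section 4]{P2}; the heat equation
replaces the multi-index computation that precedes it there.

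\section{Regularized traces for long range potentials}

Let $\|\cdot\|_{\rm tr}$ denote the trace norm. The only trace class estimate
we need concerns the free semigroup. It is proved in Section 5.

\begin{lemma}\label{free}
Let $p$ be continuous, with $|p(x)|\le C(1+|x|)^{-\rho}$ for some $\rho>n$.
Then $p\,\partial^\nu e^{-tH_0}$ belongs to the trace class for all $\nu$ and
all $t>0$, and
\[
\Tr\bigl(p\,\partial^\nu e^{-tH_0}\bigr)=(\partial^\nu g_t)(0)\int p(x)\,dx.
\]
For each $T>0$, its trace norm is $\OO(t^{-(n+|\nu|)/2})$ on $0<t\le T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $T>0$ and let $0<t\le T$. Since $\eps\le1$, both differentiation and
multiplication by $V$ map $S^{-\rho}$ into $S^{-\rho-\eps}$. So (\ref{step})
gives $p_{m,\nu}\in S^{-\eps m}$ by induction. If $m>N$, then $\eps m>n$.
For such $m$ the functions $c_{m,j}$ are therefore integrable, and
Lemma~\ref{free} gives
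\begin{equation}\label{trE}
\|E_m(t)\|_{\rm tr}\le Ct^{(m+1-n)/2},\qquad
\Tr E_m(t)=(4\pi t)^{-n/2}\sum_{j\ge1}t^j\int c_{m,j}(x)\,dx.
\end{equation}

Let $M\ge N$, and note that $N\ge n$. By (\ref{key}) and (\ref{duh}), the
identity
\begin{equation}\label{taylor}
e^{-tH}-P_M(t)=\int_0^t\frac{M+1}{s}\,e^{-(t-s)H}E_{M+1}(s)\,ds
\end{equation}
holds on $C_0^\infty(\R^n)$. The norm of $e^{-(t-s)H}$ on $L^2$ is at most
$e^{T\sup|V|}$, so by (\ref{trE}) the trace norm of the integrand is at most
$Cs^{(M-n)/2}$. The integrand is also continuous in trace norm on $(0,t)$.
Indeed, for $0<\delta<s<t$ it equals
\[
\frac{s^M}{M!}\,e^{-(t-s)H}\bigl(X_{M+1}e^{-\delta H_0}\bigr)
e^{-(s-\delta)H_0},
\]
a fixed trace class operator between two norm continuous factors. Thus the
integral converges in the trace class. As $P_M(t)$ is bounded on $L^2$, the
identity (\ref{taylor}) extends to $L^2$ by density, and
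\begin{equation}\label{trR}
\|e^{-tH}-P_M(t)\|_{\rm tr}\le Ct^{(M+2-n)/2},\qquad M\ge N.
\end{equation}
The case $M=N$ proves the first assertion, since $T$ is arbitrary.

Now define
\begin{equation}\label{tail}
\alpha_j=\sum_{m>N}c_{m,j}.
\end{equation}
By (\ref{diag}) only the indices $j\le m\le2j-1$ contribute, so $\alpha_j$ is
a finite sum of smooth integrable functions. For any integer $J\ge N$, take
$M=2J$ in (\ref{trR}). Together with (\ref{trE}) this gives
\begin{align*}
\Tr\bigl(e^{-tH}-P_N(t)\bigr)
&=\sum_{m=N+1}^{2J}\Tr E_m(t)+\OO(t^{J+1-n/2})\\
&=(4\pi t)^{-n/2}\sum_{j=1}^Jt^j\int\alpha_j(x)\,dx+\OO(t^{J+1-n/2}),
\end{align*}
which is (\ref{trace}).

It remains to check (\ref{alpha}). If $j<(N+2)/2$, then $2j-1\le N$ and every
term in (\ref{tail}) vanishes. If $j\ge N+1$, then (\ref{tail}) contains all
the non-zero $c_{m,j}$, so $\alpha_j=a_j$ by (\ref{aj}). In the remaining
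range, Proposition~\ref{coef} gives
$\alpha_j=a_j-\sum_{m=j}^Nc_{m,j}=a_j-a_{j,N-j}$.
\end{proof}

\noindent{\em Example.} By (\ref{step}),
$X_2=V^2-\Delta V-2\nabla V\cdot\nabla$, and the second order part of $X_3$ is
$-4\sum_{i,k}(\partial_i\partial_kV)\,\partial_i\partial_k$. Hence
$c_{2,2}=\frac12(V^2-\Delta V)$ and $c_{3,2}=\frac13\Delta V$. Their sum is
the familiar invariant $a_2=\frac12V^2-\frac16\Delta V$. When $N=2$, the
function $c_{2,2}$ need not be integrable. The regularization removes it and
leaves $\alpha_2=\frac13\Delta V$.

\section{Proof of Lemma \ref{free}}

We use the usual factorization through a weight, cf.~\cite[Chapter 4]{S2}.
Recall that if $A$ and $B$ have kernels in $L^2(\R^{2n})$, then $AB$ belongs
to the trace class and
\[
\|AB\|_{\rm tr}\le\|A\|_{\rm HS}\|B\|_{\rm HS},\qquad
\Tr AB=\iint A(x,z)B(z,x)\,dz\,dx.
\]
Here $\|\cdot\|_{\rm HS}$ is the $L^2$ norm of the kernel.

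Let $w(x)=(1+|x|)^{\rho/2}$. Then $1/w\in L^2$, $|p|\le Cw^{-2}$, and
$w(z)\le w(x)w(x-z)$. Put
\[
A(x,z)=p(x)\,(\partial^\nu g_{t/2})(x-z)\,w(z),\qquad
B(z,y)=w(z)^{-1}g_{t/2}(z-y).
\]
We have $|A(x,z)|\le Cw(x)^{-1}|(w\,\partial^\nu g_{t/2})(x-z)|$. Rescaling by
$\sqrt t$, and using $w(\sqrt t\,\xi)\le w(\sqrt T\,\xi)$ for $0<t\le T$, we
get
\begin{align*}
\|A\|_{\rm HS}&\le C\|1/w\|_{L^2}\,\|w\,\partial^\nu g_{t/2}\|_{L^2}
=\OO(t^{-n/4-|\nu|/2}),\\
\|B\|_{\rm HS}&=\|1/w\|_{L^2}\,\|g_{t/2}\|_{L^2}=\OO(t^{-n/4}).
\end{align*}
Since $g_{t/2}*g_{t/2}=g_t$, for all $x$ and $y$ we have
\[
\int A(x,z)B(z,y)\,dz=p(x)\,(\partial^\nu g_t)(x-y).
\]
Thus $AB=p\,\partial^\nu e^{-tH_0}$, which gives the trace class property and
the norm bound. Setting $y=x$ and integrating gives the trace.
\hfill$\Box$

\end{document}
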